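\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\MBM}{{\mathfrak M}}
\newcommand{\ra}{{\rm ra}}
\newcommand{\Teich}{\operatorname{\sf Teich}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
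\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:\ }}
\newcommand{\epf}{\ $\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Subvarieties and MBM loci\\[2mm]
in families of hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $z$ be an MBM class on a hyperk\"ahler manifold $M$ with $b_2>5$.
Amerik and Verbitsky proved that the locus covered by the rational curves of
class proportional to $z$ keeps its topological, and even its real analytic,
type as the complex structure moves in $\Teich_z^{\min}$. We extend this
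theorem from curves to subvarieties of any dimension, contractible or not.
Every finite collection of subvarieties whose classes stay Hodge along
$\Teich_z^{\min}$ is carried from one complex structure to another by a real
analytic diffeomorphism. This diffeomorphism preserves the MBM locus and the
analytic types of all singularities, and it is holomorphic on the fibers of
the contraction. The corresponding Barlet spaces are real analytically
isomorphic. For given classes, at most finitely many complex structures have
to be excluded, up to monodromy, and they have maximal Picard number. The same
holds for all faces of the K\"ahler cone of dimension at least three.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Teichm\"uller spaces and faces of the K\"ahler cone}

Let $M$ be a compact hyperk\"ahler manifold of maximal holonomy. We use its
Bogomolov-Beauville-Fujiki form $q$ to identify $H_2(M,\Q)$ with $H^2(M,\Q)$.
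We fix a connected component $\Teich$ of the Teichm\"uller space of complex
structures of hyperk\"ahler type, and write $X_I=(M,I)$ for $I\in\Teich$.

For an MBM class $z$, let $\Teich_z^{\min}$ be the set of $I$ such that $z$ has
type $(1,1)$, is positive on the K\"ahler cone, and is orthogonal to one of its
walls. More generally, a face $F$ of the K\"ahler cone which meets the positive
cone is orthogonal to a negative definite subspace $N\subset H^2(M,\R)$ spanned
by MBM classes. The deformations on which this face survives form a connected,
possibly non-Hausdorff, manifold $\Teich_F$ (Definition \ref{def-face}). An
arithmetic group $\Gamma$ of monodromy operators fixing $N$ acts on it.
{\bf We always assume that $\dim F\geq 3$}. For $\Teich_z^{\min}$ this means
$b_2(M)>5$.

For $I\in\Teich_F$, {\bf the full MBM locus} $Z_I\subset X_I$ is the union of
the rational curves with class in $N$. It is the exceptional set of a
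bimeromorphic contraction $f_I:X_I\to Y_I$ (\cite{BL}, \cite{AV5}).

The main theorem of \cite{AV4} says that the pairs $(X_I,Z_I)$,
$I\in\Teich_z^{\min}$, are homeomorphic when the Picard number is not maximal.
Its proof combines the density of $\Gamma$-orbits with Thom-Mather theory. In
\cite{AV5}, Amerik and Verbitsky used the locally trivial deformations of
$Y_I$, studied by Bakker and Lehn \cite{BL}, to show that these pairs are real
analytically isomorphic for all $I\in\Teich_F$. For the Barlet spaces of the
contracted curves they obtained homeomorphisms, and for the fibers of $f_I$
bimeromorphisms, excluding all structures of maximal Picard number. See also
\cite{SV} for holomorphic neighbourhoods of contraction centers.

These results concern the curves contracted by $f_I$ and the subvarieties they
cover. Here we treat arbitrary subvarieties.

\subsection{Invariant cycles on hyperk\"ahler manifolds}

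\begin{definition}
{\bf The degree polynomial} of an effective $d$-dimensional cycle $W$ on $X_I$
is the function $\kappa\mapsto\int_W\kappa^d$ on $H^2(M,\R)$. A homogeneous
polynomial on $H^2(M,\R)$ is {\bf $F$-invariant} if it is preserved by the
group $SO^+(N^\bot)$, acting trivially on $N$. A cycle is
{\bf $F$-invariant} if its degree polynomial is.
\end{definition}

For $N=\R z$ this is a relation of Fujiki type:
\[
\int_W\kappa^d=\sum_j c_j\,q(\kappa,\kappa)^j\,q(\kappa,z)^{d-2j}.
\]
It is a necessary condition for the class of $W$ to stay Hodge along $\Teich_F$
(Lemma \ref{lem-hodge}). The $F$-invariant curves are exactly the curves
contracted by $f_I$. In higher dimension an $F$-invariant subvariety need not
lie in $Z_I$. Examples are the fixed loci of automorphisms acting trivially on
$H^2$, which exist on all manifolds of generalized Kummer type. If $I$ is very
general in $\Teich_F$, then {\em every} subvariety of $X_I$ is $F$-invariant.

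\begin{definition}
For an $F$-invariant polynomial $\phi\neq0$, let $B_I(\phi)$ be the Barlet space
of effective cycles on $X_I$ with degree polynomial $\phi$. The union
$Z_I(\phi)\subset X_I$ of their supports is {\bf the locus of $\phi$}.
\end{definition}

For $N=0$, the deformation invariance of such cycles follows from Verbitsky's
theory of trianalytic subvarieties \cite{V1}. That theory uses the twistor lines
of hyperk\"ahler metrics on $M$. None of these lines lies in $\Teich_F$, because
a K\"ahler class cannot vanish on a curve.

\subsection{Main results of this paper}

\begin{theorem}\label{main}
Let $\phi_1,\dots,\phi_r$ be non-zero $F$-invariant polynomials, and put
$B_I=\prod_j B_I(\phi_j)$. There is a subset $E\subset\Teich_F$, consisting of
finitely many $\Gamma$-orbits of complex structures of maximal Picard number,
such that for all $I,I'\in\Teich_F\setminus E$ there is a real analytic
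isomorphism
\[
B_I\times X_I\longrightarrow B_{I'}\times X_{I'},\qquad
(b,x)\mapsto (g(b),h_b(x)),
\]
with the following properties. The map $g:B_I\to B_{I'}$ is a real analytic
isomorphism, and for each $b=(W_1,\dots,W_r)$, with
$g(b)=(W'_1,\dots,W'_r)$:
\begin{description}
\item[(i)] The diffeomorphism $h_b$ is isotopic to the identity. It maps $Z_I$
onto $Z_{I'}$, the support of each $W_j$ onto that of $W'_j$, and each
$Z_I(\phi_j)$ onto $Z_{I'}(\phi_j)$.
\item[(ii)] It maps each fiber $\Phi$ of $f_I$ biholomorphically onto a fiber
of $f_{I'}$. Moreover, $h_b|_\Phi$ extends to a biholomorphism between
neighbourhoods of these fibers which respects all the subsets listed in (i).
\end{description}
\end{theorem}

Part (ii) includes the fibers which are points. Thus all singularities of the
$W_j$, and of their intersections with each other and with $Z_I$, keep their
analytic type. For linear $\phi_j$ one recovers the main theorem of \cite{AV4}.
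In that case the statements of \cite{AV5} on Barlet spaces and on fibers are
strengthened to real analytic and to biholomorphic equivalence respectively.

The next result shows that the hypothesis on the cycles cannot be weakened. It
also allows one to cross the face. Denote by $-F$ the same face approached from
the opposite chamber; for a wall, $\Teich_F\cup\Teich_{-F}$ is the space
$\Teich_{\pm z}^{\min}$ of \cite{AV4}.

\begin{corollary}\label{cor-main}
Let $I\in\Teich_F$ have non-maximal Picard number, and let $W\subset X_I$ be an
irreducible subvariety. The following are equivalent.
\begin{description}
\item[(a)] $W$ is $F$-invariant.
\item[(b)] $[W]$ is a Hodge class on $X_{I'}$ for all $I'\in\Teich_F$.
\item[(c)] For each $I'\in\Teich_F\cup\Teich_{-F}$ of non-maximal Picard number,
there is a real analytic diffeomorphism $X_I\to X_{I'}$, isotopic to the
identity, which maps $Z_I$ onto $Z_{I'}$ and $W$ onto an irreducible complex
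subvariety.
\end{description}
If $I$ is very general in $\Teich_F$, these conditions hold for every $W$.
\end{corollary}

The idea of exploiting dense orbits is taken from \cite{AV4}. The new ingredient
replaces Thom-Mather theory, and it does not involve symplectic geometry. Call
an orbit {\bf Zariski dense} if no proper closed analytic subset contains it.

\begin{theorem}\label{main-tower}
Let $\cP_n\to\dots\to\cP_1\to S$ be proper holomorphic maps of complex spaces,
with $S$ a connected manifold, and let $\cW_1,\dots,\cW_l\subset\cP_n$ be closed
subspaces. Suppose that a group acts on this diagram by automorphisms preserving
each $\cW_j$. If $s,s'\in S$ have Zariski dense orbits, then the fibers of the
diagram over $s$ and $s'$ are real analytically isomorphic.
\end{theorem}

No flatness or reducedness is assumed. Comparing jets along an orbit, as we do
in the proof, is in the spirit of Gromov's open-dense orbit theorem \cite{Gr}
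and of the triviality criteria of Fischer-Grauert \cite{FG} and Hauser-M\"uller
\cite{HM}. The use of Theorem B to pass from local to real analytic triviality
comes from \cite{AV5}.

\begin{remark}
We do not know whether $E$ can be non-empty; for the pair $(X_I,Z_I)$ alone,
\cite{AV5} needs no exceptions. On the other hand, the dependence of $h_b$ on
$b$ cannot be removed (Proposition \ref{prop-example}).
\end{remark}

\section{Hyperk\"ahler manifolds and MBM classes}

\subsection{The period map and the K\"ahler cone}

As in \cite{AV5}, we identify $\Teich$ with a component of the moduli space of
marked manifolds. {\bf The period} of $I$ is the oriented positive plane
$P_I\subset H^2(M,\R)$ spanned by the real and imaginary parts of the symplectic
class. The period map is a local isomorphism. The Picard number of $X_I$ is
maximal exactly when $P_I$ is rational.

For an oriented positive plane $P$, let $\Pos(P)$ be {\bf the positive cone}.
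This is the component of the set of positive vectors of $P^\bot$ which contains
the K\"ahler classes of the structures with period $P$. Let $\MBM$ be the set of
primitive integral MBM classes \cite{AV1}. It is a monodromy invariant set of
negative classes. We need the following two facts about it.

\begin{theorem}\label{torelli}
(\cite{V2}; \cite[Theorem 5.16]{M1}; \cite[Theorem 6.2]{AV1};
\cite[Section 4]{AV2})
The map $(I,\kappa)\mapsto(P_I,\kappa)$ is a homeomorphism from the space of
pairs with $I\in\Teich$ and $\kappa$ K\"ahler on $X_I$, onto the space of pairs
$(P,\kappa)$ such that $\kappa\in\Pos(P)$ and no class of $\MBM$ is orthogonal to
$P\oplus\R\kappa$. The K\"ahler cone of $X_I$ is one of the chambers cut out in
$\Pos(P_I)$ by the hyperplanes $w^\bot$, $w\in\MBM\cap P_I^\bot$.
\end{theorem}

\begin{theorem}\label{bounded}
(\cite[Theorem 5.3]{AV3}) If $b_2(M)\geq6$, there is a constant $C\geq1$ such
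that $-q(w,w)\leq C$ for all $w\in\MBM$.
\end{theorem}

A positive 3-space $\Pi$ defines a Euclidean scalar product on $H^2(M,\R)$,
obtained from $q$ by changing the sign on $\Pi^\bot$. A class
$w\in\MBM\cap\Pi^\bot$ has Euclidean norm at most $\sqrt C$. Hence only finitely
many classes of $\MBM$ are orthogonal to members of a given compact set of
positive 3-spaces. We refer to this as {\bf local finiteness}.

\subsection{The Teichm\"uller space of a face}

We record a face as a pair $F=(N,\nu)$. Here $N\neq0$ is a negative definite
subspace spanned by MBM classes, and $\nu\in N$ is orthogonal to no class of
$\MBM\cap N$. For a face of a given K\"ahler cone, $\nu$ is the projection to $N$
of a K\"ahler class. Put $-F=(N,-\nu)$ and $V=N^\bot$. Our assumption is
$\dim F:=\dim V-2\geq3$, so $V$ has signature $(3,m)$ with $m\geq2$.

Let $\cK$ be the connected manifold of pairs $(P,\omega)$ with $P\subset V$ and
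$\omega\in V\cap\Pos(P)$. Let $\cK^\circ$ consist of the pairs such that no class
of $\MBM\setminus N$ is orthogonal to $P\oplus\R\omega$. It is the complement of
a locally finite union of submanifolds of codimension 3, so it is open and
connected.

For $(P,\omega)\in\cK^\circ$, Theorem \ref{torelli} gives a unique
$\tau(P,\omega)\in\Teich$ with period $P$ on which $\omega+\epsilon\nu$ is
K\"ahler for all small $\epsilon>0$. By local finiteness, $\epsilon$ can be
chosen locally uniformly. Therefore $\tau$ is continuous.

\begin{definition}\label{def-face}
{\bf The Teichm\"uller space of $F$} is $\Teich_F:=\tau(\cK^\circ)$. For
$I\in\Teich_F$ we put $F_I:=\{\omega\mid\tau(P_I,\omega)=I\}$.
\end{definition}

Thus $\Teich_F$ is a connected open subset of the manifold
$\{I\mid P_I\subset V\}$. The cone $F_I$ is one of the chambers cut out in
$V\cap\Pos(P_I)$ by the classes of $(\MBM\setminus N)\cap P_I^\bot$. For
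$F=(\R z,-z)$ we obtain $\Teich_z^{\min}$.

Let $\Gamma$ be the group of monodromy operators which are the identity on $N$
and lie in the identity component $SO^+(V)$. The monodromy group has finite index
in $O(H^2(M,\Z))$ by \cite{V2}, so $\Gamma$ is an arithmetic lattice in
$SO^+(V)$. The map $\tau$ is $\Gamma$-equivariant.

By \cite[Theorem 1.1]{M2}, there is a universal marked family over $\Teich$,
unique up to isomorphism. Let $\cX\to\Teich_F$ be its restriction. By uniqueness,
each $\gamma\in\Gamma$ lifts to an automorphism of $\cX$ acting as $\gamma$ on
the second cohomology of the fibers. We denote by $G$ the group of all such
lifts.

\begin{lemma}\label{lem-hodge}
If $\eta\in H_{2d}(M,\Z)$ is a Hodge class for all $I\in\Teich_F$, then the
polynomial $\kappa\mapsto\int_\eta\kappa^d$ is $F$-invariant.
\end{lemma}

\pf The circle action defining the Hodge decomposition of $X_I$ respects the cup
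product and fixes $\eta$. So the polynomial is annihilated by the line
$\Lambda^2P_I\subset\Lambda^2V=\mathfrak{so}(V)$. The planes $P_I$ fill an open
subset of the Grassmannian, hence these lines span $\mathfrak{so}(V)$.\epf

\subsection{Contractions in families}\label{sub-contr}

\begin{theorem}
(\cite[Theorem 1.1 and Corollary 5.9]{BL}; see also \cite[Theorem 4.6]{AV5} and,
for the K\"ahler property, \cite[Proposition 1.3]{Ph} and \cite{HX})
For $I\in\Teich_F$ there is a bimeromorphic morphism $f_I:X_I\to Y_I$ onto a
normal K\"ahler variety with rational singularities, contracting exactly the
curves with class in $N$, and $f_I^*H^2(Y_I,\R)=V$. Over a neighbourhood of $I$
in $\Teich_F$, it extends to a morphism from $\cX$ onto a locally trivial
deformation of $Y_I$.
\end{theorem}

The nearby fibers of this deformation are K\"ahler (\cite[Proposition 5]{Na}).
Their second cohomology is locally constant, so it still pulls back to $V$.
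Hence the nearby morphisms also contract exactly the curves with class in $N$. A
proper bimeromorphic morphism onto a normal space is determined by the curves it
contracts. So the local morphisms glue to a proper $G$-equivariant map
$f:\cX\to\cY$ over $\Teich_F$, with fibers $f_I$.

\section{Monodromy action on $\Teich_F$}

\subsection{Zariski dense orbits}

The next proposition is essentially contained in the orbit classification of
\cite{V3}, \cite{AV4}, \cite{AV5}. We give a proof for faces, following the
horocycle argument of \cite{V3}.

We use Ratner's theorem in the following form (\cite{Ra},
\cite[Proposition 3.2]{Sh}). If $U\subset SO^+(V)$ is a connected unipotent
subgroup, then the closure of $\Gamma U$ is $\Gamma R$, where $R$ is the identity
component of the group of real points of the smallest algebraic $\Q$-subgroup
containing $U$.

\begin{proposition}\label{prop-dense}
If $I\in\Teich_F$ has non-maximal Picard number, its $\Gamma$-orbit is Zariski
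dense in $\Teich_F$.
\end{proposition}

\pstep Put $P=P_I$ and $Q=V\cap P^\bot$. The space $Q$ has signature $(1,m)$. As
$P^\bot$ is not rational, it contains a vector $u\neq0$ orthogonal to all its
rational vectors. In particular $u\in Q$. The cone $F_I$ is defined inside
$Q\cap\Pos(P)$ by signs of pairings with rational vectors of $P^\bot$. So the
open subset $O=F_I+\R u$ of $Q$ satisfies $O\cap\Pos(P)=F_I$. The positive cone
contains no line, hence $O$ contains non-zero points $\ell$ of its boundary.

For such $\ell$, let $U_\ell\subset SO^+(Q)$ be the unipotent radical of the
stabilizer of $\ell$. Its orbits in the projectivized positive cone are the
horospheres centered at $[\ell]$. Any neighbourhood of $[\ell]$ contains one of
them. Therefore $U_\ell\,\omega\subset F_I$ for some $\omega$.

\step{2} The Lie algebras of the groups $U_\ell$, for all isotropic $\ell$, span
$\mathfrak h=\mathfrak{so}(Q)$. So a subalgebra not containing $\mathfrak h$
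contains $\operatorname{Lie}U_\ell$ only for $[\ell]$ in a proper real algebraic
subset of the sphere of isotropic lines. There are countably many
$\Q$-subgroups. We can thus choose $\ell\in O$ such that the group $R$ attached
to $U_\ell$ has Lie algebra $\mathfrak r\supset\mathfrak h$.

Write $\mathfrak{so}(V)=\mathfrak h\oplus\mathfrak{so}(P)\oplus(P\otimes Q)$. If
$\mathfrak r\subset\mathfrak h\oplus\mathfrak{so}(P)$, then
$\mathfrak h=[\mathfrak r,\mathfrak r]$ is defined over $\Q$. Its common kernel
$P$ is then rational, contrary to the assumption. Since $Q$ is a non-trivial
absolutely irreducible $\mathfrak h$-module, it follows that
$\mathfrak r\supset e\otimes Q$ for some non-zero $e\in P$.

\step{3} Let $A\subset\Teich_F$ be a closed analytic subset containing
$\Gamma I$. The set $\tau^{-1}(A)$ is closed in $\cK^\circ$ and contains
$\Gamma U_\ell(P,\omega)$. By Ratner's theorem, it contains $\exp(a)(P,\omega)$
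for all small $a\in e\otimes Q$. The subspace $e\otimes Q$ is a real form of the
complex vector space $T_I\Teich_F=\Hom(P,Q)$. So $A$ contains a totally real
submanifold of maximal dimension through $I$, and hence a neighbourhood of $I$.
As $\Teich_F$ is connected, $A=\Teich_F$.\epf

\subsection{Invariant analytic subsets}

Let $(P,\omega)\in\cK$ with $q(\omega,\omega)=1$. Denote by
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\omega$ the Euclidean scalar product
and norm attached to $\Pi=P\oplus\R\omega$. Note that
$|q(x,y)|\leq\|x\|_\omega\|y\|_\omega$. Let $\lambda(P,\omega)$ be the least norm
of a non-zero vector of $\Lambda=V\cap H^2(M,\Z)$. Put
$\epsilon_0=1/(3\sqrt C)$, with $C$ as in Theorem \ref{bounded}. The following
lemma says that no face lies entirely in a cusp.

\begin{lemma}\label{lem-cusp}
For each $I\in\Teich_F$ there is $\omega\in F_I$ with $q(\omega,\omega)=1$ and
$\lambda(P_I,\omega)\geq\epsilon_0$.
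\end{lemma}

\pstep Let $P=P_I$, and suppose that $\omega\in F_I$ has square one and
$\lambda:=\lambda(P,\omega)<\epsilon_0$. It suffices to move $\omega$ within
$F_I$ so that $\lambda$ is multiplied by at least a constant greater than one,
independent of $\omega$. We write $\|\cdot\|=\|\cdot\|_\omega$. For
$x\in V\cap\Pi^\bot$ with $\|x\|\leq1/3$, put
\[ \omega_x=\sqrt{1+\|x\|^2}\,\omega+x. \]
The norms attached to $\omega$ and $\omega_x$ differ by a factor of at most
$\|x\|+\sqrt{1+\|x\|^2}<3/2$.

Let $u_1,\dots,u_k$ be the non-zero vectors of $\Lambda$ of norm at most
$2\lambda$. Comparing volumes of balls gives $k\leq5^{\dim V}$. The integers
$q(u_i,u_j)$ have absolute value at most $4\lambda^2<1$. So the $u_i$ span an
isotropic subspace $L$. Decompose $u\in L$ as $u_P+q(u,\omega)\omega+u^-$, with
$u_P\in P$ and $u^-\in\Pi^\bot$. Since $u$ is isotropic,
\begin{equation}\label{eq-iso}
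\|u^-\|^2=q(u_P,u_P)+q(u,\omega)^2=\tfrac12\|u\|^2 .
\end{equation}
Put $L^-=\{u^-\mid u\in L\}$.

\step{2} We claim that $\omega_x\in F_I$ for all $x\in L^-$ with $\|x\|\leq1/3$.
Otherwise, for some such $x=u^-$, the class $\omega_x$ is orthogonal to some
$w\in(\MBM\setminus N)\cap P^\bot$. Then $\|w\|\leq\frac32\sqrt C$, so
$|q(w,u_i)|\leq3\lambda\sqrt C<1$, and $w$ is orthogonal to $L$. This gives
\[
0=q(w,\omega_x)=\Bigl(\sqrt{1+\|x\|^2}-q(u,\omega)\Bigr)\,q(w,\omega).
\]
The first factor is positive by \eqref{eq-iso}. The second is non-zero, because
$\omega\in F_I$. This contradiction proves the claim.

\step{3} By \eqref{eq-iso}, there is $c\in L^-$ with $\|c\|\leq1$ and
$q(u,\omega)=\langle u^-,c\rangle$ for all $u\in L$. Put $e_i=u_i^-/\|u_i^-\|$.
Applying \eqref{eq-iso} to $\omega$ and to $\omega_x$, we find
\[
\frac{\|u_i\|^2_{\omega_x}}{\|u_i\|^2}
=1+\bigl\langle e_i,\sqrt{1+\|x\|^2}\,c-x\bigr\rangle^2-\langle e_i,c\rangle^2 .
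\]
At $x=-c/4$ this exceeds 1 whenever $\langle e_i,c\rangle\neq0$. So at a general
point of $L^-$ near $-c/4$ it exceeds 1 for all $i$.

The data $(c,e_1,\dots,e_k)$ range over a compact set, since $k$ and $\dim L^-$
are bounded. Hence $x$ can be chosen with all these ratios at least
$(1+\delta)^2$, where $\delta>0$ depends only on $\dim V$. All other non-zero
vectors of $\Lambda$ have $\omega_x$-norm at least $4\lambda/3$. Thus
$\lambda(P,\omega_x)\geq\min(1+\delta,4/3)\,\lambda$.\epf

\begin{lemma}\label{lem-compact}
Every sequence in $\Teich_F$ has a subsequence $I_i$ such that $\gamma_iI_i$
converges in $\Teich_F$ for some $\gamma_i\in\Gamma$.
\end{lemma}

\pf By Mahler's criterion (\cite[\S8]{Bo}), the set of $(P,\omega)\in\cK$ with
$q(\omega,\omega)=1$ and $\lambda\geq\epsilon_0$ is compact modulo $\Gamma$. By
Lemma \ref{lem-cusp} we may therefore assume that $I_i=\tau(P_i,\omega_i)$, where
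$(P_i,\omega_i)$ converges to some $(P,\omega)\in\cK$.

Let $\Delta$ be the finite set of classes of $\MBM\setminus N$ orthogonal to
$P\oplus\R\omega$. By local finiteness there is an open ball $O\subset V$ around
$\omega$ with the following property. For $P'$ close to $P$ and
$\omega'\in O\cap P'^\bot$, we have $(P',\omega')\in\cK$, and every class of
$\MBM\setminus N$ orthogonal to $P'\oplus\R\omega'$ belongs to $\Delta$. Passing
to a subsequence, we may assume that the set $\Delta'=\Delta\cap P_i^\bot$ and
the signs of $q(w,\omega_i)$, $w\in\Delta'$, do not depend on $i$.

The projection of $\omega_i$ to $P^\bot$ has the same pairings with $\Delta$ as
$\omega_i$, and it tends to $\omega$. Perturbing one of these projections, we get
$\omega^*\in O\cap P^\bot$ which has the above signs on $\Delta'$ and is
orthogonal to no class of $\Delta$. Let $\omega_i^*$ be its projection to
$P_i^\bot$. For large $i$, the segment $[\omega_i,\omega_i^*]$ lies in $O$ and
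meets no hyperplane $w^\bot$, $w\in\Delta'$. Hence $I_i=\tau(P_i,\omega_i^*)$,
which converges to $\tau(P,\omega^*)$.\epf

\begin{theorem}\label{thm-finite}
A proper closed $\Gamma$-invariant analytic subset $E\subset\Teich_F$ is a finite
union of orbits of complex structures of maximal Picard number.
\end{theorem}

\pf By Proposition \ref{prop-dense}, all points of $E$ have rational periods. So
$E$ is locally countable, and therefore discrete. If it contained infinitely many
orbits, Lemma \ref{lem-compact} would give a convergent sequence of distinct
points of $E$. This is impossible for a closed discrete set.\epf

\section{Equivariant towers of proper maps}

In this section $S$ is a connected complex manifold, possibly non-Hausdorff.
Complex spaces may be non-reduced. A {\bf tower} is a sequence of proper
holomorphic maps
\[
\cP_n\xrightarrow{\,p_n\,}\cdots\xrightarrow{\,p_2\,}\cP_1
\xrightarrow{\,p_1\,}\cP_0=S,
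\]
together with closed subspaces $\cW_1,\dots,\cW_l\subset\cP_n$. All spaces are
required to be Hausdorff over each coordinate ball of $S$. We denote the ideal of
$\cW_j$ by $\mathcal I_j$, and often write $p$ for $p_i$.

\subsection{Liftable vector fields}

Let $\Theta_i$ be the sheaf of vector fields on $\cP_i$, that is, the dual of
$\Omega^1_{\cP_i}$. A field $\xi$ on $\cP_i$ {\bf lifts} a field $\eta$ on
$\cP_{i-1}$ if $\xi\circ p^*=p^*\circ\eta$. Let $\cD_n\subset\Theta_n$ be the
sheaf of fields preserving all $\mathcal I_j$. By descending induction, put
\begin{align*}
\cQ_i&=\operatorname{coker}\bigl(\cD_i\to
 \mathcal Hom(p^*\Omega^1_{\cP_{i-1}},\cO_{\cP_i})\bigr),\\
\cD_{i-1}&=\ker\bigl(\Theta_{i-1}\to p_*\cQ_i\bigr).
\end{align*}
The maps are $\xi\mapsto\xi\circ p^*$ and $\eta\mapsto[p^*\circ\eta]$. These
sheaves are coherent by Grauert's direct image theorem. A germ at
$x\in\cP_{i-1}$ belongs to $\cD_{i-1}$ exactly when it lifts to a germ of $\cD_i$
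at every point of $p^{-1}(x)$.

\begin{definition}
{\bf The degeneracy set} of the tower is the support of $\Theta_0/\cD_0$. It is a
closed analytic subset of $S$, preserved by all automorphisms of the tower.
\end{definition}

\subsection{Towers over a Zariski dense orbit}

A subset of a complex space is {\bf constructible} if, near each point of the
space, it is a finite Boolean combination of closed analytic subsets. Its closure
is then analytic, and it contains a dense open subset of this closure
(\cite[Chapter IV, \S8]{Lo}).

\begin{lemma}\label{lem-section}
Let $\pi:\cR\to S$ be a proper holomorphic map, equivariant under a group $G$,
and let $\Sigma\subset\cR$ be an invariant constructible subset. Let
$\rho\in\Sigma$, and assume that $\pi(\rho)$ has a Zariski dense orbit. Then
$\pi$ has a local holomorphic section through $\rho$ with values in $\Sigma$.
\end{lemma}

\pf Let $A$ be the smallest closed analytic subset of $\cR$ containing $G\rho$.
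It is invariant, and no smaller invariant closed analytic subset contains $\rho$.
In particular, $\rho$ is a smooth point of $A$, and $A\cap\Sigma$ is dense in
$A$. The closure of $A\setminus\Sigma$ is then nowhere dense in $A$, so it misses
$\rho$. Thus $\Sigma$ contains a neighbourhood of $\rho$ in $A$.

By Remmert's theorem $\pi(A)$ is analytic, hence equal to $S$. So $\pi|_A$ is a
submersion at some smooth point. The smooth points where it is not a submersion
form an invariant constructible set which is not dense. Its closure misses
$\rho$ as well. Therefore $\pi|_A$ is a submersion at $\rho$.\epf

\begin{theorem}\label{thm-lift}
Let a group $G$ act on a tower, preserving each $\cW_j$. If $s\in S$ has a
Zariski dense orbit, then $s$ is not in the degeneracy set.
\end{theorem}

\pstep Fix a germ $v$ of a vector field at $s$ and an integer $k\geq0$. Fix also
a finite set $T$ of points of $\coprod_{i\geq0}\cP_i$ lying over $s$, which
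contains $s$ and is stable under the maps $p$. Let $\cR$ be the space of tuples
$y=(y_x)_{x\in T}$ such that $y_x$ lies in the same $\cP_i$ as $x$, and
$p(y_x)=y_{p(x)}$. It is proper over $S$ and carries an action of $G$. It contains
the point $\rho=(x)_{x\in T}$.

For $y\in\cR$ over $t\in S$, let $A_x(y)$ be the local ring of the fiber
$\cP_{i,t}$ at $y_x$, modulo the $(k+1)$-st power of its maximal ideal. Call
{\bf the type} of $y$ the diagram formed by the algebras $A_x(y)$, the
homomorphisms $p^*:A_{p(x)}(y)\to A_x(y)$, and the images of the $\mathcal I_j$ in
$A_x(y)$ for $x\in\cP_n$. Let $\Sigma\subset\cR$ be the set of points whose type
is isomorphic to that of $\rho$. It is $G$-invariant.

It is also constructible. Indeed, embed each $\cP_i$ locally in the product of
$S$ and an affine space. The type of $y$ is determined by the Taylor coefficients
of order at most $k$, at the points $y_x$ and in the affine directions, of the
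equations of the $\cP_i$ and $\cW_j$ and of the maps $p_i$. These coefficients
are holomorphic in $y$. By Chevalley's theorem, being isomorphic to a fixed
diagram is an algebraically constructible condition on them.

By Lemma \ref{lem-section}, there is a section $\sigma=(\sigma_x)$ through
$\rho$, defined near $s$, along which the type is constant.

\step{2} Let $\mathcal J_x\subset\cO_{\cP_i}$ be the ideal of the section
$\sigma_x$. Then $\mathcal A_x=\cO_{\cP_i}/\mathcal J_x^{k+1}$ is a coherent
$\cO_S$-algebra whose fiber at $t$ is $A_x(\sigma(t))$. The dimension of this
fiber is constant, so $\mathcal A_x$ is locally free. The same holds for its
quotients by the $\mathcal I_j$.

Choose bases of the $\mathcal A_x$. The multiplications, homomorphisms and ideals
then define a holomorphic map from a neighbourhood of $s$ to an algebraic
variety, with values in one orbit of the group $\prod_x GL(A_x(\rho))$. The orbit
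is a locally closed submanifold, and the group maps submersively onto it. So the
map lifts locally to the group. In other words, near $s$ the diagram
$(\mathcal A_x)$ is isomorphic to the constant diagram $(\cO_S\otimes A_x(\rho))$.

Write $(\cO_x,\gm_x)$ for the local ring of the total space $\cP_i$ at $x$. The
derivations $v\otimes1$ of the constant diagram induce derivations
$\delta_x:\cO_x\to\cO_x/\gm_x^{k+1}$, $x\in T$. Modulo $\gm_x^{k+1}$ they satisfy
\begin{equation}\label{eq-system}
\delta_s=v,\qquad \delta_x\circ p^*=p^*\circ\delta_{p(x)},\qquad
\delta_x(\mathcal I_j)\subset\mathcal I_j\ \text{ for }x\in\cP_n .
\end{equation}

\step{3} For each pair $(T,k)$, the solutions of \eqref{eq-system} thus form a
non-empty affine space. It is finite-dimensional, because $\delta_x$ vanishes on
$\gm_x^{k+2}$. These spaces form a directed inverse system with affine transition
maps. The limit of such a system is non-empty (\cite[Chapter III, \S7.4]{Bou}).
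We obtain formal vector fields
\[
\delta_x\in\Hom(\Omega^1_{\cP_i,x},\widehat\cO_x)=\widehat\Theta_{i,x}
\]
satisfying \eqref{eq-system}, at all points $x$ over $s$ simultaneously. Here a
hat denotes completion at the maximal ideal.

\step{4} We show by descending induction that $\delta_x\in\widehat\cD_{i,x}$. For
$i=n$ this follows from \eqref{eq-system} and the exactness of completion. Let
$x\in\cP_{i-1}$. By Grauert's comparison theorem (\cite[Chapter III, \S3]{BS}),
\[
\widehat{(p_*\cQ_i)_x}=\varprojlim_k H^0\bigl(p^{-1}(x),\cQ_i/\gm_x^k\cQ_i\bigr).
\]
Consider the image of $\delta_x$ in this module. For $y\in p^{-1}(x)$, its
further image in $\widehat\cQ_{i,y}$ is the class of
$p^*\circ\delta_x=\delta_y\circ p^*$. This class is zero, since
$\delta_y\in\widehat\cD_{i,y}$. By Krull's theorem, a section of the coherent
sheaf $\cQ_i/\gm_x^k\cQ_i$ vanishes if it vanishes in every completed stalk.
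Hence the image of $\delta_x$ is zero. By exactness of completion,
$\delta_x\in\widehat\cD_{i-1,x}$.

For $x=s$ we get $v\in\widehat\cD_{0,s}\cap\Theta_{0,s}=\cD_{0,s}$. As $v$ was
arbitrary, $\cD_{0,s}=\Theta_{0,s}$.\epf

\subsection{Real analytic trivialization}

For a coherent sheaf $\mathcal F$ on a Hausdorff complex space $\cP$ with
countable topology, let $\mathcal F^\ra$ be the sheaf-theoretic restriction of
$\operatorname{pr}_1^*\mathcal F$ to the diagonal of $\cP\times\overline\cP$. Its
local sections are combinations of sections of $\mathcal F$ with complex-valued
real analytic coefficients. The functor $\mathcal F\mapsto\mathcal F^\ra$ is
exact, since $\operatorname{pr}_1$ is flat.

The space $\cP\times\overline\cP$ is a complexification of $\cP$. By the theorem
of Grauert and Tognoli (\cite[Chapter III, \S3]{GMT}), the diagonal has a basis
of Stein neighbourhoods. Theorem B then gives $H^1(\cP,\mathcal F^\ra)=0$.

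\begin{proposition}\label{prop-flow}
Let $s,s'\in S$ lie outside the degeneracy set $E$ of a tower. Then there are
real analytic isomorphisms $\cP_{i,s}\to\cP_{i,s'}$ which commute with the maps
$p_i$ and identify $\cW_{j,s}$ with $\cW_{j,s'}$.
\end{proposition}

\pf The manifold $S\setminus E$ is connected. We may therefore assume that $S$ is
a coordinate ball and $E$ is empty. Let $\xi_0$ be the constant vector field
whose flow takes $s$ to $s'$ in time one.

Suppose that $\xi_{i-1}\in H^0(\cP_{i-1},\cD_{i-1}^\ra)$ has been constructed.
Let $\mathcal N_i$ and $\mathcal H_i$ be the kernel and the image of the map
$\cD_i\to\mathcal Hom(p^*\Omega^1_{\cP_{i-1}},\cO_{\cP_i})$. By the definition of
$\cD_{i-1}$, the pullback of $\xi_{i-1}$ is a section of $\mathcal H_i^\ra$. As
$H^1(\cP_i,\mathcal N_i^\ra)=0$, it comes from a section $\xi_i$ of $\cD_i^\ra$.

The sum $\xi_i+\overline{\xi_i}$ is a holomorphic vector field near the diagonal
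of $\cP_i\times\overline{\cP_i}$. It has a local flow by \cite{Ka}. For real
times this flow commutes with the antiholomorphic involution exchanging the
factors, so it defines a real analytic flow on $\cP_i$. These flows commute with
the $p_i$ and preserve the $\cW_j$. By properness, the trajectories starting over
$s$ exist up to time one, and those starting over $s'$ exist back to time $-1$.
The time-one maps are the required isomorphisms.\epf

Theorem \ref{main-tower} follows from Theorem \ref{thm-lift} and Proposition
\ref{prop-flow}.

\section{Invariant cycles in families}

\subsection{Proof of the main result}

\noindent{\bf Proof of Theorem \ref{main}. Step 1:}
Put $S=\Teich_F$. Let $\cB_j\to S$ be the relative Barlet space (\cite{BM}) of
effective cycles in the fibers of $\cX$ with degree polynomial $\phi_j$. The
homology class is locally constant, so $\cB_j$ is open and closed in the whole
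relative cycle space.

Locally on $S$, choose a Hermitian metric on $\cX$ which is K\"ahler on each
fiber, with class $\kappa_t$. The volume of a cycle of $\cB_j$ over $t$ is a
fixed multiple of $\phi_j(\kappa_t)$, so it is locally bounded in $t$. By
Bishop's theorem, $\cB_j$ is proper over $S$. The loci $Z_I(\phi_j)$ are
therefore the fibers of a closed analytic subset $\mathcal Z_j\subset\cX$. Since
$\phi_j$ is $\Gamma$-invariant, $G$ acts on $\cB_j$ and preserves $\mathcal Z_j$.

Let $\cB$ be the reduced fiber product of the $\cB_j$ over $S$. With
$f:\cX\to\cY$ as in Subsection \ref{sub-contr}, consider the tower
\[
\cP_3=\cB\times_S\cX\longrightarrow\cP_2=\cB\times_S\cY\longrightarrow
\cP_1=\cB\longrightarrow S .
\]
As closed subspaces of $\cP_3$ we take the supports of the $r$ universal cycles
and the spaces $\cB\times_S\mathcal Z_j$. The group $G$ acts on this tower.

\step{2} Let $E$ be its degeneracy set. It is closed, analytic and
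$\Gamma$-invariant. By Proposition \ref{prop-dense} and Theorem \ref{thm-lift},
it contains no point of non-maximal Picard number. By Theorem \ref{thm-finite},
it is a finite union of orbits.

For $I,I'\notin E$, Proposition \ref{prop-flow} gives the isomorphisms $g$ and
$(b,x)\mapsto(g(b),h_b(x))$. Each $h_b$ respects the supports of the cycles and
the loci of the $\phi_j$. It also maps fibers of $f_I$ onto fibers of $f_{I'}$.
As $Z_I$ is the union of the fibers of positive dimension, $h_b(Z_I)=Z_{I'}$.

The flow gives a continuous family of diffeomorphisms $X_I\to X_{I(t)}$ along a
path $I(t)$ from $I$ to $I'$. The complex structures pulled back by them
represent this path in $\Teich$. So, with a suitable identification of the fiber
over $I'$ with $(M,I')$, the map $h_b$ is isotopic to the identity. This proves
(i).

\step{3} Let $\xi_1,\xi_2,\xi_3$ be the fields from the proof of Proposition
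\ref{prop-flow}, and let $y(t)$ be a trajectory in $\cP_2$. It suffices to prove
(ii) for the transport over a short interval of time. Near a point of the
trajectory we can write
\[ \xi_2=\sum_k a_k\theta_k, \]
where the $a_k$ are real analytic functions, and each $\theta_k$ is a section of
$\cD_2$ lifting a holomorphic vector field on $\cB$. Indeed, write $\xi_1$ as a
real analytic combination of sections of $\cD_1$, and lift these sections to
$\cD_2$. What remains of $\xi_2$ is a section of $\mathcal N_2^\ra$, and the
sections of $\mathcal N_2$ lift the zero field.

The space $\cP_3$ is reduced, being smooth over $\cB$, and $p_3$ is an open
embedding on a dense open subset. So the local lifts of $\theta_k$ to $\cD_3$ are
unique. They glue to a field $\tilde\theta_k$ on the whole preimage of the domain
of $\theta_k$. For the same reason, $\xi_3=\sum_k(a_k\circ p_3)\tilde\theta_k$.

Now consider the time-dependent {\em holomorphic} vector field
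\[ \sum_k a_k(y(t))\,\tilde\theta_k . \]
It agrees with $\xi_3$ at the points of the compact set $p_3^{-1}(y(t))$. Hence
its flow is defined near these fibers, and transports them exactly as the flow of
$\xi_3$ does. This flow is holomorphic and preserves the chosen subspaces of
$\cP_3$. It covers a flow on $\cB$, so it maps fibers of $\cP_3\to\cB$ to fibers.
Its restriction to one such fiber is the biholomorphism required in (ii).\epf

\noindent{\bf Proof of Corollary \ref{cor-main}:}
Assume (a). For $I'\in\Teich_F$, apply Theorem \ref{main} to the degree
polynomial of $W$. By (ii), the diffeomorphism identifies the smooth loci of $W$
and of its image, so the image is irreducible.

Now let $I'\in\Teich_{-F}$. The structures $I'$ and $-I'$ lie on a common twistor
line, so $-I'\in\Teich$. If $\omega-\epsilon\nu$ is K\"ahler for $I'$, then
$-\omega+\epsilon\nu$ is K\"ahler for $-I'$. Hence $-I'\in\Teich_F$. The two
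structures have the same Picard number, real analytic structure, complex
subvarieties and MBM locus. Applying the previous case to $-I'$ completes the
proof of (c).

If (c) holds, then $\pm[W]$ is the class of a subvariety of $X_{I'}$ for a dense
set of $I'\in\Teich_F$. Hodge loci are closed, so (b) follows. Lemma
\ref{lem-hodge} shows that (b) implies (a). Finally, (b) holds for all $W$ as
soon as $I$ avoids the countably many proper Hodge loci of integral classes in
$\Teich_F$.\epf

\subsection{Closing remarks}

By Theorem \ref{main} (ii), a single diffeomorphism transports all subvarieties
of the fibers of $f_I$ at once, and in particular all MBM curves with class in
$N$. One might hope for a single map transporting all cycles with a given
$F$-invariant degree polynomial. This fails, even for homeomorphisms.

For a K3 surface $K$, the Douady space $K^{[2]}$ defines a point of
$\Teich_z^{\min}$, where $z$ is the class of a fiber of the Hilbert-Chow
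morphism. The MBM locus is the exceptional divisor. For $a\in K$, let
$W_a\subset K^{[2]}$ be the surface of subschemes containing $a$. These surfaces
deform with $K$, so they are $F$-invariant, and they all have the same class.

\begin{proposition}\label{prop-example}
Let $K$ be a K3 surface containing a smooth curve, and $K'$ a K3 surface without
curves. No homeomorphism $h:K^{[2]}\to K'^{[2]}$ identifies the exceptional
divisors and maps every $W_a$ onto an irreducible complex surface.
\end{proposition}

\pf Since $K'$ has no curves, an irreducible surface in $K'\times K'$ is either a
fiber of the first projection, or finite over $K'$. In the second case its
normalization is unramified over $K'$, by purity of the branch locus. The surface
is then the graph of a holomorphic map $K'\to K'$, which is constant or an
automorphism.

Suppose that $h$ exists. There are only countably many automorphisms of $K'$. So
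for all but countably many $a$ we have $h(W_a)=W_{\psi(a)}$ for a point
$\psi(a)\in K'$. Passing to limits, we see that this holds for all $a$, and that
$\psi$ is continuous and injective. For $a\neq b$, the surfaces $W_a$ and $W_b$
meet only in the point $\{a,b\}$. Hence $h(\{a,b\})=\{\psi(a),\psi(b)\}$.

Let $D\subset K$ be a smooth curve. When distinct points $x,y\in D$ tend to $a$,
the pair $\{x,y\}$ converges in $K^{[2]}$. So $\{\psi(x),\psi(y)\}$ converges in
$K'^{[2]}$. This means that the complex secants of $\psi(D)$ have a limiting
direction at $\psi(a)$. Choose local coordinates whose first axis has this
direction. The first coordinate is then injective on $\psi(D)$ near $\psi(a)$. By
invariance of domain, $\psi(D)$ is locally the graph of a continuous function on
an open subset of $\C$. By convergence of the secants, this function has a
complex derivative everywhere. So $\psi(D)$ is a complex curve in $K'$, a
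contradiction.\epf

Two questions remain open. We expect the set $E$ in Theorem \ref{main} to be
empty, and the theorem to hold for faces of dimension one and two. The method of
this paper does not give either statement: the orbits of structures of maximal
Picard number are discrete, and for $\dim F\leq2$ the group $SO^+(Q)$ has no
non-trivial unipotent elements.

\end{document}
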